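# Persistence of Stable Islands Deep in the Chaotic Regime of Tilted Quantum Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron in a quantum well in a tilted magnetic field is known to regain a stable one-bounce orbit infinitely often as the chaos parameter $\beta$ increases. These windows of stability shrink and have zero density. We show analytically that a family of two-bounce orbits is stable in windows whose spacing and width both tend to nonzero constants, which we calculate, and that these orbits are surrounded by KAM islands. In the single-barrier model, islands exist for more than 12% of large $\beta$ at every tilt angle $0<\theta<90^\circ$. For $\theta\ge 73^\circ$ the windows overlap, and there is an island at *every* sufficiently large $\beta$.

PACS numbers: 05.45.-a, 72.15.Gd, 73.21.Fg

A system driven far beyond its transition to chaos is usually described statistically, on the assumption that any surviving regular motion is exceptional. This assumption matters in semiclassical theory, where stable and unstable orbits enter the spectrum quite differently. The quantum well in a magnetic field tilted by an angle $\theta$ is a good place to test it. Its transition to chaos has been followed in magnetotunneling experiments [1,2]. Shepelyansky and Stone [3] showed that, without collisions with the emitter barrier, its dynamics depends only on $\theta$ and on $\beta=2v_0B/E$, where $v_0$ is the speed at the collector. They also showed that it is locally approximated by the standard map, with a kick strength proportional to $\beta$.

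Narimanov and Stone [4] obtained the period and stability of all one-bounce orbits of this single-barrier model (1BM), and found that stable orbits reappear at arbitrarily large $\beta$. Later work [5,6] extended the theory to two- and three-bounce orbits and compared it with experiment. To our knowledge it has not been determined *how often* the well has a stable orbit at large $\beta$. For the standard map, Duarte [7] proved that islands exist for a residual set of large kick strengths. Carleson conjectured that the parameters with islands nevertheless have zero density, and De Simoi [8] proved this for orbits which visit the critical region once per period.

In this work we show that the one-bounce orbits of the well follow this expectation but the well itself does not. At every tilt there are islands for a set of $\beta$ of positive density, and at large tilt there are islands for all large $\beta$. They surround orbits which alternate one long flight along the field with one short skip on the barrier. The symmetry-breaking bifurcation of these orbits can be solved in the limit $\beta\to\infty$ [9].

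We write $s=\sin\theta$, $c=\cos\theta$, $S=\sin2\theta$, $C=\cos2\theta$, and measure time in units of $\omega_c^{-1}$ and length in units of $E/B\omega_c$. The 1BM is [5]

$$H=\tfrac12(p_y^2+p_z^2)+\tfrac12(cy-sz)^2+z=\beta^2/8,\qquad z\ge0, \tag{1}$$

with elastic reflection at $z=0$. By an *island* we mean a closed disc of the barrier section $(y,p_y)$, bounded by a KAM curve, which some iterate of the collision map takes onto itself. Let $\tau_0$ be the unique root in $(0,\pi)$ of

$$\tau_0\cot\tau_0=k,\qquad k\equiv\frac{1-\tan^2\theta}{2}=\frac{C}{2c^2}. \tag{2}$$

Since $k<1/2<\cot1$, we have $\tau_0>1$. Define

$$\rho=\frac{\tau_0}{\pi\,(4c^4\tau_0^2-C)},\qquad \Lambda=\frac{\pi}{s\,\sin\tau_0}. \tag{3}$$

We prove the following for each fixed $0<\theta<\pi/2$. Constants in error terms may depend on $\theta$.

**(i)** *The values $\beta\le b$ at which some one-bounce orbit is linearly stable have total length $O(\ln b)$.*

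**(ii)** *The set of $\beta$ at which there is an island has lower density at least $\min(1,3\rho/2)$. This exceeds $0.12$ for every $\theta$ and equals $1$ for $\theta\ge69^\circ$.*

**(iii)** *If $\rho>4/5$, in particular if $\theta\ge73^\circ$, there are $\beta_0$ and $A_0>0$ such that for every $\beta>\beta_0$ there is an island of area at least $A_0$.*

Statement (i) follows from the formulas of Ref. [4]. For a one-bounce orbit of period $2\tau$ and monodromy matrix $M_1$, with $x=\tau\cot\tau$, they read

$$\frac{\beta^2}{4}=\tau^2+s^2(1-x)^2,\qquad {\rm Tr}\,M_1+2=4c^4(\tan^2\theta+x)\left(\tan^2\theta+\frac{\sin2\tau}{2\tau}\right). \tag{4}$$

Since $\sin2\tau/2\tau=\cos^2\tau/x$, the last factor is at least $\frac12\tan^2\theta$ when $|x|\ge2\cot^2\theta$. Thus $|{\rm Tr}\,M_1|\le2$ forces $x$ to be bounded. At large $\beta$ this gives $\cot\tau=O(1/\tau)$ and $\beta=2\tau+O(1/\tau)$. Hence $\beta$ lies within $O(1/\beta)$ of an odd multiple of $\pi$, and summing these widths proves (i).

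For (ii) and (iii) we use scaled coordinates across and along the magnetic field,

$$\xi=\epsilon\,(cy-sz-s),\qquad \eta=\epsilon\,(sy+cz-s^2/c),\qquad \epsilon=(\beta^2/4-s^2)^{-1/2}.$$

The height above the barrier is $\epsilon z=c\eta-s\xi$. Between collisions

$$\ddot\xi=-\xi,\qquad \ddot\eta=-\epsilon c,\qquad \xi^2+\dot\xi^2+\dot\eta^2+2\epsilon c\eta=1, \tag{5}$$

and a collision changes the velocity to

$$\dot\xi'=C\dot\xi+S\dot\eta,\qquad \dot\eta'=S\dot\xi-C\dot\eta. \tag{6}$$

The problem is now analytic at $\epsilon=0$.

We label a free arc by its crossing of $\eta=0$, continuing the arc through the barrier if necessary. Put $\xi=r\cos\phi$ and $\dot\xi=-r\sin\phi$. The longitudinal speed at the crossing is $u=\sqrt{1-r^2}$. The flight from the upward crossing to the downward crossing is exactly

$$\phi\to\phi+\frac{2u}{c\epsilon},\qquad u\to u. \tag{7}$$

Flights and collisions preserve the area element $d\xi\,d\dot\xi=u\,d\phi\,du$, which equals $\epsilon^2dy\,dp_y$ on the barrier section.

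Consider next a *skip*, a short arc which leaves the barrier at time $\sigma=-\tau$ and returns at $\sigma=\tau$:

$$\xi=-p\cos\sigma+q\sin\sigma,\qquad \eta=\eta_0+\lambda\sigma-\tfrac12\epsilon c\sigma^2 .$$

The two endpoint conditions and the energy give

$$\lambda=q\tan\theta\,\frac{\sin\tau}{\tau},\qquad c\eta_0=\tfrac12\epsilon c^2\tau^2-sp\cos\tau,\qquad p^2+Lq^2+2\epsilon c\eta_0=1, \tag{8}$$

where $L=1+\tan^2\theta\,\sin^2\tau/\tau^2$. We work near the *base skip*, which has $q=0$, $\tau=\tau_0$, $\epsilon=0$, $p=1$. There Eq. (8) determines $p$ as an analytic function of $(q^2,\tau,\epsilon)$. At $\epsilon=0$, Eq. (6) gives the longitudinal speed on the outgoing arc as

$$U=S(p\sin\tau+q\cos\tau)-C\lambda=S\sin\tau\left[\,p+q\left(\cot\tau-\frac{k}{\tau}\right)\right]. \tag{9}$$

Time reversal sends $q\to-q$ and exchanges the outgoing and incoming arcs. The change in longitudinal speed across the skip is therefore proportional to $q(\cot\tau-k/\tau)$. It vanishes on the two curves $q=0$ and $\tau=\tau_0$, which cross at the base skip. This crossing is the origin of the islands. At the base skip $U=w_0\equiv S\sin\tau_0$.

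We must first check that trajectories near the base skip meet the barrier only where we have assumed. The base skip has height $s(\cos\sigma-\cos\tau_0)$. This is positive for $|\sigma|<\tau_0$ and has simple zeros at the ends. A time $\sigma$ after the second collision, the outgoing arc has height $2sc^2\sin\tau_0\,F(\sigma)$, where

$$F(\sigma)=\sigma-k\sin\sigma-(1-k)\cot\tau_0\,(1-\cos\sigma),\qquad F'(0)=1-k>0. \tag{10}$$

If $k\ge0$, then $0\le\cot\tau_0<1/2$. Using $\sin\sigma\le\sigma$ and $1-\cos\sigma\le\sigma$ we get $F\ge(1-k)\sigma/2$.

If $k<0$, then $F=\sigma+|k|\sin\sigma+D(1-\cos\sigma)$ with $D=(1+|k|)|k|/\tau_0>k^2/\pi$. For $\sigma\le\pi$ this is at least $\sigma$. For $\sigma>\pi$ it is at least $\sigma+D-\sqrt{D^2+k^2}\ge\sigma-k^2/2D>\sigma-\pi/2$. Thus $F>0$ for all $\sigma>0$, at every tilt.

Now take a long flight which joins two skips close to the base skip, with $\epsilon$ small. Fix a time $\sigma_1$ at which $c\eta>1$ on the outgoing base arc. During its first and last intervals of duration $\sigma_1$, the flight is $C^1$-close to this arc or to its time reverse, so it has no extra collision there. In between, concavity of $\eta$ gives $c\eta>1>s|\xi|$. Hence all the trajectories constructed below are true trajectories of the 1BM, with transversal collisions.

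We now find the return map near the base skip. Assume $\theta\ne\pi/4$, so that $C$, $\cos\tau_0$ and the outgoing cyclotron radius $r=\sqrt{1-w_0^2}$ are all nonzero. The remaining angle is treated separately below. For small $\epsilon$ let $w$ be the part of the outgoing speed $u$ which is even in $q$. At the base skip $\partial w/\partial\tau=S\cos\tau_0\neq0$, so $w$ may replace $\tau$ as a coordinate. By time reversal, the outgoing $(+)$ and incoming $(-)$ arcs have the labels

$$\phi_\pm=\pm\psi+qf,\qquad u_\pm=w\pm qg, \tag{11}$$

where $\psi$, $f$ and $g$ are analytic functions of $(q^2,w,\epsilon)$. We need only the value of $f$ and two derivatives of $g$ at the base skip.

To find $f$, vary $q$ at $\tau=\tau_0$, $\epsilon=0$. By Eq. (9), $U$ and hence $r$ are unchanged to first order. The collision point moves by $d\xi=\sin\tau_0\,dq$, and the outgoing velocity there is $\dot\xi'=C\sin\tau_0$. The cyclotron phase at the collision therefore changes by $d\xi/\dot\xi'=dq/C$. The phase $\phi_+$ is obtained from this phase by subtracting the time $\eta/U$, and $\eta=\xi\tan\theta$ on the barrier. Therefore

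$$f_0=\frac1C-\frac{\tan\theta\,\sin\tau_0}{S\sin\tau_0}=\frac{1}{2c^2C}. \tag{12}$$

To find $g$, note that at $\epsilon=0$ Eq. (9) gives $g=S\sin\tau\,(\cot\tau-k/\tau)$ and $w=Sp\sin\tau$. Introduce

$$N=\frac1{\sin^2\tau_0}-\frac{k}{\tau_0^2}=1+\frac{k^2-k}{\tau_0^2}>0 .$$

Since $4c^4k(1-k)=C$, Eq. (3) is equivalent to $\rho=1/(4\pi c^4\tau_0N)$. To first order in $\tau-\tau_0$ and $q^2$, with $L$ evaluated at $\tau_0$,

$$g=-w_0N(\tau-\tau_0),\qquad w-w_0=w_0\left[(\tau-\tau_0)\cot\tau_0-\tfrac12Lq^2\right].$$

We eliminate $\tau-\tau_0$ and use $C\tan\tau_0=2c^2\tau_0$. The function $G\equiv4g/(cf_0)=8cC\,g$ then vanishes at the base skip, with derivatives

$$\frac{\partial G}{\partial w}=-\frac{4}{\pi\rho c},\qquad \frac{\partial G}{\partial(q^2)}=-\frac{2w_0L}{\pi\rho c}\equiv-\frac1{a^2}. \tag{13}$$

Both derivatives are negative at every tilt under consideration.

By Eqs. (7) and (11), a skip with $q=0$ closes into a two-bounce periodic orbit when

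$$\psi(0,w,\epsilon)+\frac{w}{c\epsilon}=\pi j \tag{14}$$

for an integer $j$. We parametrize these orbits by a number $m\in[-2,4]$, defined through $G(0,w,\epsilon)=(m-2)\epsilon$. By Eq. (13) this relation has an analytic solution

$$w=\bar w(m,\epsilon)=w_0+\epsilon\left[{\rm const}-\tfrac14\pi\rho c\,m\right]+O(\epsilon^2).$$

After this substitution, Eq. (14) expresses $1/\epsilon$ as a linear function of $j$ and $m$ plus $\epsilon$ times an analytic function. For large $j$ it therefore has a solution which is continuous in $m$. Using $1/\epsilon=\beta/2+O(1/\beta)$ and $w_0/2c=\pi/\Lambda$, we obtain

$$\beta_j(m)=\Lambda\left(j+\chi+\tfrac14\rho\,m\right)+O(1/j), \tag{15}$$

uniformly in $m$, where $\chi$ depends only on $\theta$.

To see the dynamics near this orbit, let $h=\sqrt\epsilon$ and $\bar\psi=\psi(0,\bar w,\epsilon)$, and rescale:

$$q=haX,\qquad w=\bar w+\tfrac12h^3caf_0W,$$

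$$\phi_\pm=\pm\bar\psi+haf_0Q_\pm,\qquad u_\pm=\bar w+\tfrac12h^3caf_0P_\pm. \tag{16}$$

Then $\psi-\bar\psi$ and $f-f_0$ are $O(h^2)$, and $G=h^2(m-2-X^2)+O(h^3)$. Equation (11) becomes

$$Q_\pm=X+O(h),\qquad P_\pm=W\pm\tfrac12X(m-2-X^2)+O(h).$$

The remainders are analytic in $(X,W,m,h)$, so they are $O(h)$ together with all their derivatives on any fixed compact set. At $h=0$ the relation between $(X,W)$ and $(Q_-,P_-)$ is a diffeomorphism of the plane, so for small $h$ it can be inverted on such a set. By Eqs. (7) and (14), the following flight is exactly $(Q,P)\to(Q+P,P)$. The return map over two bounces is thus

$$P'=P+(m-2)Q-Q^3+O(h),\qquad Q'=Q+P'+O(h). \tag{17}$$

Its limit is the conservative cubic Hénon map [10], $Q_{n+1}+Q_{n-1}=mQ_n-Q_n^3$.

The symmetric orbit has ${\rm Tr}\,M=m+O(h)$. In the limit it is stable for $|m|<2$, which by Eq. (15) is a window of width $\rho\Lambda$ in each period $\Lambda$. At $m=2$ it sheds two asymmetric orbits, $Q=\pm Q_*$ with $Q_*^2=m-2$. These have trace $t=6-2m$ and are stable for $2<m<4$.

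Linear stability alone does not give an island, so we appeal to Moser's small twist theorem [11]. Let $\omega(J)$ be analytic with $\omega'\ne0$ on a closed interval, and consider the map of an annulus

$$\vartheta'=\vartheta+\alpha+\delta\,[\omega(J)+F_1],\qquad J'=J+\delta F_2,\qquad 0<\delta\le1. \tag{18}$$

Suppose every closed curve encircling the annulus meets its image. The theorem gives an integer $l$ and a number $\kappa>0$, independent of $\alpha$ and $\delta$, with the following property. If the $C^l$ norms of $F_1$ and $F_2$ are below $\kappa$, there is an invariant curve encircling the annulus on which the motion is quasiperiodic.

The intersection hypothesis holds for our return map, since it embeds a disc and preserves a smooth area element. It therefore suffices to bring the *limiting* map, or an iterate of it, to the form (18) with $F_1,F_2\to0$ as $\delta\to0$. We then fix $\delta$ so that their norms are below $\kappa/2$. The theorem applies to the true map for all small $h$ and all nearby $m$, and it gives an island whose area in the $(Q,P)$ plane is bounded below. There are three cases.

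(a) Let $|m|<2$. The limiting map is an elliptic linear map $M$ composed with the time-one flow of the quartic Hamiltonian $K=Q^4/4$. Scale both coordinates by $\sqrt\delta$ and perform one Birkhoff normalization step. The map becomes $M\circ[{\rm id}+\delta X_{\bar K}+O(\delta^2)]$, where $\bar K$ is the average of $K$ over the powers of $M$ and $X_{\bar K}$ is its Hamiltonian vector field. The form $\bar K$ is positive definite, because $K\ge0$ vanishes on only one line and $M$ preserves no line. By homogeneity, $\bar K\propto J^2$ in its own action-angle variables, so $\omega'\ne0$.

If ${\rm Tr}\,M\ne0$, the angular harmonics of order 2 and 4 average out, and $M$ simply shifts the angle $\vartheta$. If ${\rm Tr}\,M=0$, the fourth iterate is ${\rm id}+4\delta X_{\bar K}+O(\delta^2)$. Either way we obtain Eq. (18), so no resonance has to be excluded.

(b) Let $m=2$. Scaling $Q$ by $\delta$ and $P$ by $\delta^2$ gives ${\rm id}+\delta X_K+O(\delta^2)$ with $K=P^2/2+Q^4/4$. Here $K\propto J^{4/3}$, so again $\omega'\ne0$. This is the standard treatment of a parabolic point [12].

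(c) Let $2<m<4$. With $Q=Q_*+x$ the limiting map is

$$x_{n+1}+x_{n-1}=t\,x_n-3Q_*x_n^2-x_n^3 .$$

For $t\ne0,-1$ there is no resonance of order up to four. The first Birkhoff coefficient is then found by inserting $x_n=2R\cos\Omega n+R^2(d_0+2d_2\cos2\Omega n)+\dots$. At second order $d_0=-6Q_*/(2-t)$ and $d_2=3Q_*/[(2-t)(1+t)]$. At third order, using $Q_*^2=(2-t)/2$,

$$2\cos\Omega-t\simeq-R^2\,[\,6Q_*(d_0+d_2)+3\,]=R^2\,\frac{6+15t}{1+t}. \tag{19}$$

The twist is nonzero unless $t=-2/5$. Apart from these three values of $t$, the Birkhoff normal form scaled by $\sqrt\delta$ has the form (18).

Together these cases cover the set

$$\mathcal G=(-2,4)\setminus\{3,\ 16/5,\ 7/2\}.$$

By compactness, for each compact subset of $\mathcal G$ and all sufficiently large $j$, there is an island at $\beta_j(m)$ for every $m$ in the subset. From Eq. (16), $dy\,dp_y=\frac12ca^2f_0^2\,u\,dQ\,dP$, with $u\to w_0$. The powers of $\epsilon$ have cancelled, so the areas of these islands are bounded below independently of $j$.

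It remains to count. By Eq. (15) and continuity in $m$, a closed interval of $\mathcal G$ yields an interval of $\beta$ in each period $\Lambda$. Its endpoints are given by the linear part of Eq. (15) up to $O(1/j)$. Modulo 1, the set $\rho\,\mathcal G/4$ has measure $\min(1,3\rho/2)$. Exhausting $\mathcal G$ by finite unions of closed intervals proves the bound in (ii).

If $\rho>4/5$, choose $[m_1,m_2]\subset(-2,3)$ with $\rho(m_2-m_1)/4>1$. This whole interval lies in $\mathcal G$, and $\beta_j(m_2)>\beta_{j+1}(m_1)$ for all large $j$. Consecutive windows overlap and cover a half-line, which proves the main assertion of (iii).

At $\theta=\pi/4$ we have $\tau_0=\pi/2$ and $w_0=1$. The long flight runs along a field line and $\phi$ is undefined, so we label arcs by $(\xi,\dot\xi)$ at $\eta=0$. At $\epsilon=0$, to first order in $q$ and $\tau-\tau_0$, Eqs. (6) and (8) give

$$\xi_\pm=\tau-\tau_0\pm q,\qquad \dot\xi_\pm=2q/\pi .$$

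With $(\xi,\dot\xi)=h(X,Y)$ the skip is therefore $(X,Y)\to(X+\pi Y,Y)+O(h)$. By Eq. (7) the flight is a rotation through $\alpha-\sqrt2\,(X^2+Y^2)+O(\epsilon)$, where $\alpha=2\sqrt2/\epsilon=\sqrt2\beta+O(1/\beta)$. The limiting map is a linear map with

$${\rm Tr}\,M=2\cos\alpha-\pi\sin\alpha, \tag{20}$$

composed with the flow of a Hamiltonian proportional to $(X^2+Y^2)^2$. This quartic form is definite, so argument (a) applies whenever $|{\rm Tr}\,M|<2$. That condition holds for a fraction $(2/\pi)\arctan(2/\pi)\approx0.36$ of all $\alpha$. This exceeds $3\rho/2=3/\pi^2$, so (ii) holds at $45^\circ$ as well. The islands at this angle have area at least of order $\beta$.

Finally we verify the numerical thresholds. Put $\nu=2c^2=1/(1-\tau_0\cot\tau_0)$. Then

$$\frac1{\pi\rho}=\tau_0\nu^2+\frac{1-\nu}{\tau_0}=-\frac{d\nu}{d\tau_0},\qquad \frac{d}{d\tau_0}\,\frac1{\pi\rho}=-2\nu\left[(1-\nu)^2+(\tau_0^2-1)\nu^2\right]<0. \tag{21}$$

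Since $\tau_0$ increases with $\theta$, so does $\rho$, and $\rho\to1$ as $\theta\to\pi/2$. As $\theta\to0$ we have $\nu\to2$ and $\tau_0<1.2$, which gives $\rho>0.08$ at every tilt. The value $\tau_0=2.43$ corresponds to $\theta\approx68.8^\circ$ and $\rho\approx0.677>2/3$. The value $\tau_0=2.63$ corresponds to $\theta\approx72.75^\circ$ and $\rho\approx0.806>4/5$. This completes the proof of (ii) and (iii).

The results carry over to the two-barrier model whenever the orbits miss the emitter. The emitter lies at $z=\beta^2/8\gamma$, where $\gamma$ is the ratio of the energy to the voltage drop across the well [5]. By Eq. (5) our trajectories rise to $z=(\beta^2/8)[w_0^2+o(1)]$. Hence (ii) and (iii) hold unchanged at fixed $\gamma$ if

$$\gamma\sin^22\theta\,\sin^2\tau_0<1. \tag{22}$$

For the experimental values $\gamma\le1.2$ [4], this includes all $\theta\le32^\circ$ and all $\theta\ge58^\circ$.

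Why do the two families behave so differently? For both, stability confines the cyclotron phase at impact to an interval of order $1/\beta$. For the one-bounce orbits this interval lies at a tangent bifurcation, where $\beta$ is stationary along the family, and it yields only $\Delta\beta\sim1/\beta$. For the two-bounce orbits, time-reversal symmetry replaces the tangency by the crossing in Eq. (9). There $d\beta/d\tau\sim\beta$, and the same small interval of phase yields $\Delta\beta\sim1$. The analogue of Carleson's conjecture is thus false for the tilted well at every angle. This does not bear on the conjecture for the standard map itself, which describes only a single collision at a time.

Our results are asymptotic, and we have not estimated $\beta_0$. The orbits do not reach the emitter, so we make no claim about their weight in the tunneling current. The density in (ii) is only a lower bound, since it counts a single family and its offspring. Whether other orbits close the remaining gaps below $73^\circ$ is left open.

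---

[1] T. M. Fromhold *et al.*, Phys. Rev. Lett. **72**, 2608 (1994).

[2] G. Muller *et al.*, Phys. Rev. Lett. **75**, 2875 (1995).

[3] D. L. Shepelyansky and A. D. Stone, Phys. Rev. Lett. **74**, 2098 (1995).

[4] E. E. Narimanov and A. D. Stone, arXiv:cond-mat/9604140. Our Eq. (4) restates their Eqs. (2) and (3).

[5] E. E. Narimanov and A. D. Stone, Phys. Rev. B **57**, 9807 (1998), arXiv:cond-mat/9704083. Two-bounce orbits of the 1BM are studied there, and we do not claim their existence as new. Our contribution is the limit (17), the windows (15), the islands, and statements (ii) and (iii).

[6] D. S. Saraga and T. S. Monteiro, Phys. Rev. E **57**, 5252 (1998); E. E. Narimanov and A. D. Stone, arXiv:cond-mat/9808161.

[7] P. Duarte, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 359 (1994).

[8] J. De Simoi, J. Mod. Dyn. **7**, 153 (2013), arXiv:1107.3518, where Carleson's conjecture is stated.

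[9] The idea that symmetry can protect islands against a rapidly varying phase has precedents. For slow-fast systems with separatrix crossings, see A. I. Neishtadt, V. V. Sidorenko and D. V. Treschev, Chaos **7**, 2 (1997), and A. A. Vasiliev, A. I. Neishtadt, C. Simó and D. V. Treschev, Proc. Steklov Inst. Math. **259**, 236 (2007). Those theorems do not apply here, where there is no separatrix and a collision changes the cyclotron action by a finite fraction. Reversibility was used to find elliptic orbits at high energy in a Fermi accelerator by J. De Simoi, arXiv:0803.1192. Rescaling a return map to a Hénon-type map is a standard device in the study of homoclinic tangencies.

[10] H. R. Dullin and J. D. Meiss, Physica D **143**, 262 (2000); M. Gonchenko, S. V. Gonchenko, I. Ovsyannikov and A. Vieiro, Chaos **28**, 043123 (2018). The properties of this map which we need are derived in the text for completeness.

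[11] J. Moser, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. II, No. 1, 1 (1962). For maps of the form (18) see also R. Ortega, Adv. Nonlinear Stud. **1**, 14 (2001).

[12] C. Simó, Astérisque **98–99**, 184 (1982); D. Aharonov and U. Elias, Ergod. Theory Dyn. Syst. **10**, 231 (1990).
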